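# An elementary proof of the quantitative central limit theorem for the parabolic Anderson model with Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan, Le Gall and Wang proved that spatial averages of the parabolic Anderson model with Lévy white noise are asymptotically normal, at rate $R^{-(1-1/p)}$ in the Kolmogorov, Wasserstein and Fortet–Mourier distances. We give a short proof that uses neither Malliavin calculus nor Stein's method. It consists of one contraction estimate and one recursion for characteristic functions. The same proof removes their small-jump hypothesis, allows any Lipschitz noise coefficient, and improves the rate to $R^{-(p-1)}$ up to logarithms.

## 1. Introduction

### Setting

Let $N$ be a Poisson random measure on $\mathbb R_+\times\mathbb R\times(\mathbb R\setminus\{0\})$ with intensity $ds\,dy\,\nu(dz)$, and let $\widehat N$ be its compensated version. Put $m_a=\int|z|^a\nu(dz)$, and assume throughout that $0<m_2<\infty$. The Lévy white noise is $L(ds,dy)=\int z\,\widehat N(ds,dy,dz)$.

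Let $G_s(y)=(2\pi s)^{-1/2}e^{-y^2/(2s)}$, and let $g:\mathbb R\to\mathbb R$ be Lipschitz with $g(1)\ne0$. Let $u$ be the predictable solution of

$$
u(t,x)=1+\int_0^t\!\!\int_{\mathbb R}G_{t-s}(x-y)\,g(u(s,y))\,L(ds,dy). \tag{1}
$$

It is unique among fields whose second moments are bounded on each $[0,t]\times\mathbb R$. The parabolic Anderson model is the case $g(v)=v$. Set

$$
F_R(t)=\int_{-R}^R(u(t,x)-1)\,dx,\qquad \sigma_R^2=\operatorname{Var}F_R(t),\qquad W_R=F_R(t)/\sigma_R .
$$

Let $Z$ be standard normal. The distances $d_K$, $d_W$ and $d_{FM}$ between $X$ and $Z$ are the suprema of $|Eh(X)-Eh(Z)|$ over, respectively, indicators of half-lines $(-\infty,x]$, functions with $\operatorname{Lip}h\le1$, and functions with $\|h\|_\infty+\operatorname{Lip}h\le1$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

### Previous results

Quantitative central limit theorems for such averages begin with Huang, Nualart and Viitasaari [HNV] for Gaussian noise, and with Balan and Zheng [BZ] for the wave equation with Lévy noise. For (1), the main theorem of Balan, Le Gall and Wang is the following.

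**Theorem A** ([BLW, Theorem 1.2]). *Let $g(v)=v$, and suppose that $m_p<\infty$ and $m_{2p}<\infty$ for some $p\in(1,\frac32)$. Then, for every $t>0$, each of the three distances between $W_R$ and $Z$ is at most $C_tR^{-(1-1/p)}$.*

Their proof bounds the first and second Malliavin derivatives of $u$ by expanding in iterated integrals over simplices. It then invokes Trauthwein's second-order Poincaré inequality [T] and estimates its seven terms. Le Gall and Wang [LW] extend this proof to Lipschitz $g$, with the same rate, assuming $m_1+m_{2p}<\infty$.

Li and Milesis [LM] recently combined localization of the noise with Stein's method for related equations. For wave equations, including Lévy-driven ones, they apply the Berry–Esseen theorem of Chen and Shao [CS] for $m$-dependent fields. For the heat equation with Gaussian noise, they obtain the rate $R^{-1/2}$ from a normal approximation theorem that needs fourth moments, and remark that fewer moments give a slower rate. Their theorems do not cover (1).

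### What is new

**Theorem 1.** *Suppose that $m_{2p}<\infty$ for some $p\in(1,\frac32)$, and fix $t>0$. There is $C=C(t,p,\nu,g)$ such that, for $R\ge2$,*

$$
d_K(W_R,Z)\le C\,\frac{(\log R)^{2p-1}}{R^{p-1}},\qquad
d_{FM}(W_R,Z)\le d_W(W_R,Z)\le C\,\frac{(\log R)^{2p-1/2}}{R^{p-1}} .
$$

Since $p-1>1-1/p$ and all three distances are at most $2$, this implies Theorem A for every $R>0$. It also implies the quantitative theorem of [LW]. No moment of $\nu$ of order below $2$ is needed. As $p\uparrow\frac32$, the exponent tends to $\frac12$ instead of $\frac13$.

The main contribution is the proof, which occupies Sections 2–4. A contraction estimate shows that $F_R(t)$ is, up to a negligible error, a sum of $1$-dependent blocks of length about $\log R$. A short induction gives the characteristic function of such a sum. The improved exponent absorbs all logarithms, so crude estimates suffice elsewhere. No central limit theorem or Berry–Esseen theorem is quoted in this proof.

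The individual ideas have precedents. Localization for the stochastic heat equation goes back to Conus, Joseph and Khoshnevisan [CJK]. Our Lemma 2 is the Lévy analogue of [LM, Lemma 4.1] and uses the same kind of weight. Lemma 3 is a simple case of Heinrich's factorization method [H]. The use of equal variances in Step 4 is an idea of Esseen (see [P, Chapter V]). All of these are proved below.

Section 5 is not needed for Theorem 1. It recovers the other two theorems of [BLW] assuming only finite variance.

### Tools

Besides the Itô isometry and the stochastic Fubini theorem, the proof of Theorem 1 uses two textbook inequalities.

*The Kunita–Rosenthal inequality* ([A, Theorem 4.4.23], [MR]). If $q\ge2$, $m_q<\infty$, and $H$ is predictable and square-integrable, then

$$
E\Big|\iint H\,dL\Big|^q\le C\,E\Big(\iint H^2\,dy\,ds\Big)^{q/2}+C\,E\iint|H|^q\,dy\,ds .
$$

By Minkowski's inequality it follows that, with $C_0=C_0(q,\nu)$,

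$$
\Big\|\iint H\,dL\Big\|_q\le C_0\big(\|h\|_{L^2}+\|h\|_{L^q}\big),\qquad\text{where } h(s,y)=\|H(s,y)\|_q. \tag{2}
$$

*Esseen's smoothing inequality* ([F, §XVI.3]). For every centred $X$ and every $\Theta>0$,

$$
d_K(X,Z)\le\int_{-\Theta}^{\Theta}\big|Ee^{i\theta X}-e^{-\theta^2/2}\big|\,\frac{d\theta}{|\theta|}+\frac4\Theta . \tag{3}
$$

In Sections 2–4 the time $t$ is fixed. Constants $c,C>0$ depend only on $t,q,\nu,g$, and may change from line to line.

## 2. Localization

For a predictable field $H$ on $[0,t]\times\mathbb R$, write

$$
(\mathcal KH)(s,x)=\int_0^s\!\!\int_{\mathbb R}G_{s-r}(x-y)H(r,y)\,L(dr,dy).
$$

As usual, we take predictable versions. For an interval $I$, let $\mathcal F_I$ be the $\sigma$-field generated by the points of $N$ whose spatial coordinate lies in $I$.

**Lemma 2.** *Let $2\le q<3$ and $m_q<\infty$. For every interval $I\subseteq\mathbb R$, the equation $u_I=1+\mathcal K(\mathbf 1_I\,g(u_I))$ has an $\mathcal F_I$-measurable solution on $[0,t]\times\mathbb R$, and $u_{\mathbb R}=u$. With $C$ independent of $I$, we have $\sup_{s,x}\|u_I(s,x)\|_q\le C$ and, for bounded $I$,*

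$$
\|u(t,x)-u_I(t,x)\|_q\le Ce^{-\operatorname{dist}(x,I^c)} .
$$

*Proof.* Let $\Lambda=|g(0)|+\operatorname{Lip}g$. For $\beta\ge0$ and a bounded $1$-Lipschitz function $\rho$, put

$$
[H]_\rho=\sup_{s\le t,\;y\in\mathbb R}e^{-\beta s+\rho(y)}\|H(s,y)\|_q,\qquad k_\beta(r,y)=e^{-\beta r+|y|}G_r(y).
$$

Since $\rho(x)\le\rho(y)+|x-y|$,

$$
e^{-\beta s+\rho(x)}\,G_{s-r}(x-y)\,\|H(r,y)\|_q\le k_\beta(s-r,x-y)\,[H]_\rho .
$$

Hence (2) gives $[\mathcal KH]_\rho\le C_0(\|k_\beta\|_{L^2}+\|k_\beta\|_{L^q})[H]_\rho$, the norms of $k_\beta$ being taken on $(0,t)\times\mathbb R$.

For $a\in\{2,q\}$ and $r\le t$, the substitution $y=\sqrt r\,v$ gives $\int k_0(r,y)^a\,dy\le Cr^{(1-a)/2}$. This is integrable on $(0,t)$ because $a<3$. By dominated convergence, both norms of $k_\beta$ tend to $0$ as $\beta\to\infty$. We can therefore fix $\beta$, independent of $\rho$, such that

$$
[\mathcal KH]_\rho\le\frac1{2\Lambda}[H]_\rho . \tag{4}
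$$

First take $\rho=0$. By (4), the map $H\mapsto1+\mathcal K(\mathbf 1_Ig(H))$ is a contraction for $[\,\cdot\,]_0$. Its fixed point satisfies $[u_I]_0\le1+\frac12(1+[u_I]_0)$, so $[u_I]_0\le3$. The Picard iterates started from $1$ involve only the noise over $I$, so $u_I$ has a version that is jointly measurable with respect to the Borel sets and $\mathcal F_I$. By uniqueness, $u_{\mathbb R}=u$.

Now let $I$ be bounded and take $\rho=\operatorname{dist}(\cdot,I^c)$. We have

$$
u-u_I=\mathcal K\big(\mathbf 1_I(g(u)-g(u_I))\big)+\mathcal K\big(\mathbf 1_{I^c}\,g(u)\big).
$$

Since $\rho=0$ on $I^c$, (4) gives $[u-u_I]_\rho\le\frac12[u-u_I]_\rho+\frac12(1+[u]_0)$. The left side is finite because $\rho$ is bounded. Hence $[u-u_I]_\rho\le4$. ∎

## 3. The characteristic function of a 1-dependent sum

Call $X_1,\dots,X_n$ *$1$-dependent* if, for each $j$, the families $(X_l)_{l<j}$ and $(X_l)_{l>j}$ are independent.

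**Lemma 3.** *Let $X_1,\dots,X_n$ be centred and $1$-dependent, with $\|X_j\|_q\le\mu$ for some $q\in(2,3]$. Let $S=\sum_jX_j$. If $\delta:=\mu|\theta|\le\frac15$, then*

$$
Ee^{i\theta S}=\exp\big(-\tfrac12\theta^2ES^2+O(n\delta^q)\big),
$$

*with an absolute implied constant.*

*Proof.* Put $Y_j=e^{i\theta X_j}-1$, $P_j=e^{i\theta(X_1+\dots+X_j)}$ and $f_j=EP_j$, with $X_0=0$ and $P_0=P_{-1}=1$. Applying $P_l=P_{l-1}+Y_lP_{l-1}$ repeatedly to the last term gives

$$
P_j=P_{j-1}+\sum_{k=1}^jY_jY_{j-1}\cdots Y_{j-k+1}\,P_{j-k-1}.
$$

The $k$-th summand skips the index $j-k$, so its expectation factorizes:

$$
f_j=f_{j-1}+\sum_{k=1}^ja_{j,k}\,f_{j-k-1},\qquad a_{j,k}=E[Y_j\cdots Y_{j-k+1}]. \tag{5}
$$

Since $EX_j=0$, we have $|a_{j,1}|\le\delta^2/2$. The $Y_l$ with even index are mutually independent, and so are those with odd index. Cauchy–Schwarz between these two groups gives

$$
|a_{j,k}|\le\prod_{l=j-k+1}^j\|Y_l\|_2\le\delta^k .
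$$

We claim that $f_j=(1+w_j)f_{j-1}$ with $|w_j|\le8\delta^2<\frac12$, for $1\le j\le n$. Suppose this holds for all smaller indices. Then $f_{j-1}\ne0$ and $|f_{j-k-1}/f_{j-1}|\le2^k$. So (5) gives

$$
w_j=\sum_{k=1}^ja_{j,k}\frac{f_{j-k-1}}{f_{j-1}},\qquad |w_j|\le\delta^2+\sum_{k\ge2}(2\delta)^k\le8\delta^2,
$$

which proves the claim.

In the sum for $w_j$, the terms with $k\ge3$ contribute $O(\delta^3)$. For $k=1,2$, the claim shows that $f_{j-k-1}/f_{j-1}=1+O(\delta^2)$. Therefore, with $a_{1,2}=0$,

$$
\begin{aligned}
\log(1+w_j)&=a_{j,1}+a_{j,2}+O(\delta^3)\\
&=Ee^{i\theta(X_j+X_{j-1})}-Ee^{i\theta X_{j-1}}+O(\delta^3)\\
&=-\tfrac12\theta^2\big(EX_j^2+2EX_jX_{j-1}\big)+O(\delta^q).
\end{aligned}
$$

The last line uses $|e^{ix}-1-ix+x^2/2|\le\min(x^2,|x|^3)\le|x|^q$. Now sum over $j$, using $f_n=\prod_j(1+w_j)$ and $ES^2=\sum_j(EX_j^2+2EX_jX_{j-1})$. ∎

## 4. Proof of Theorem 1

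Put $q=2p\in(2,3)$, $F_R=F_R(t)$, and

$$
\varepsilon=R^{1-q/2}(\log R)^{q-1}.
$$

We must show that $d_K(W_R,Z)\le C\varepsilon$ and $d_W(W_R,Z)\le C\varepsilon\sqrt{\log R}$. The distances are at most $2$, so it suffices to treat large $R$.

**Step 1: the variance.** Let $\varphi_R(r,y)=\int_{-R}^RG_r(x-y)\,dx$. By the stochastic Fubini theorem and the isometry,

$$
\sigma_R^2=m_2\int_0^t\!\!\int_{\mathbb R}\varphi_R(t-s,y)^2\,\|g(u(s,y))\|_2^2\,dy\,ds .
$$

The isometry also gives $\|u(s,y)-1\|_2^2\le C\sqrt s$. Hence $\|g(u(s,y))\|_2\ge|g(1)|/2$ for all small $s$, uniformly in $y$. In particular, $\sigma_R>0$ for every $R>0$.

If $R\ge1$ and $|y|\le R$, then $[-R,R]$ contains a unit interval with endpoint $y$. So $\varphi_R(r,y)\ge P(0\le Z\le t^{-1/2})$ for $0<r\le t$. It follows that

$$
\sigma_R^2\ge cR\qquad(R\ge1). \tag{6}
$$

**Step 2: blocks.** Divide $[-R,R]$ into $n=\lfloor R/(2\log R)\rfloor$ consecutive intervals $B_1,\dots,B_n$ of equal length $b\in[4\log R,\,8\log R]$. Let $I_j$ be the open $b/2$-neighbourhood of $B_j$, and put

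$$
X_j=\int_{B_j}\big(u_{I_j}(t,x)-1\big)\,dx,\qquad S=\sum_{j=1}^nX_j,\qquad \sigma_S=\|S\|_2 .
$$

Each $X_j$ is centred and $\mathcal F_{I_j}$-measurable. The sets $\bigcup_{l<j}I_l$ and $\bigcup_{l>j}I_l$ lie on opposite sides of the midpoint of $B_j$, so the $X_j$ are $1$-dependent. By Lemma 2 and Minkowski's inequality,

$$
\|X_j\|_q\le C\log R,\qquad \|F_R-S\|_2\le CRe^{-b/2}\le C/R .
$$

Since $|\sigma_S-\sigma_R|\le\|F_R-S\|_2$, (6) gives $\sigma_S^2\ge cR$ for large $R$, and

$$
\|W_R-S/\sigma_S\|_2\le2\|F_R-S\|_2/\sigma_R\le CR^{-3/2}. \tag{7}
$$

**Step 3: the Kolmogorov distance.** Apply Lemma 3 to the variables $X_j/\sigma_S$, with $\mu=CR^{-1/2}\log R$. Then $n\mu^q\le C\varepsilon$, and $\mu/\varepsilon\to0$ because $q<3$. Hence, for large $R$ and $|\theta|\le1/\varepsilon$,

$$
Ee^{i\theta S/\sigma_S}=e^{-\theta^2/2+\eta},\qquad |\eta|\le C\varepsilon|\theta|^q\le C\varepsilon^{3-q}\theta^2\le\theta^2/4 .
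$$

Using $|e^\eta-1|\le|\eta|e^{|\eta|}$ and (7), we obtain, in the same range,

$$
\big|Ee^{i\theta W_R}-e^{-\theta^2/2}\big|\le C\varepsilon|\theta|^qe^{-\theta^2/4}+C|\theta|R^{-3/2}.
$$

Now apply (3) with $\Theta=1/\varepsilon$. Since $\varepsilon\ge R^{-1/2}$,

$$
\kappa:=d_K(W_R,Z)\le C\big(\varepsilon+\varepsilon^{-1}R^{-3/2}\big)\le C\varepsilon .
$$

**Step 4: the Wasserstein distance.** Let $A=2\sqrt{\log R}$, and let $\bar x$ be the point of $[-A,A]$ nearest to $x$. For Lipschitz $\psi$ on $[-A,A]$, integration by parts gives

$$
|E\psi(\bar W_R)-E\psi(\bar Z)|\le\kappa\int_{-A}^A|\psi'(x)|\,dx. \tag{8}
$$

Put $\tau=E(Z^2-\bar Z^2)$, so that $\tau\le E[Z^2e^{(Z^2-A^2)/4}]\le C/R$. Since $EW_R^2=EZ^2$, (8) with $\psi(x)=x^2$ gives

$$
E(W_R^2-\bar W_R^2)\le\tau+2A^2\kappa .
$$

If $\operatorname{Lip}h\le1$, then $|h(x)-h(\bar x)|\le|x-\bar x|\le(x^2-\bar x^2)/(2A)$. Together with (8) for $\psi=h$, this yields

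$$
|Eh(W_R)-Eh(Z)|\le2A\kappa+\frac{\tau+2A^2\kappa}{2A}+\frac{\tau}{2A}=3A\kappa+\frac\tau A\le C\varepsilon\sqrt{\log R}.
$$

This bounds $d_W$, and $d_{FM}\le d_W$ by definition. Theorem 1, and with it Theorem A, is proved. ∎

## 5. Complement: ergodicity and the functional limit

The next statement contains Theorems 1.1 and 1.3 of [BLW]. In [BLW], part (c) is proved under the hypotheses of Theorem A. Put

$$
\gamma(r)=E\,g(u(r,0))^2,\qquad V(t)=2m_2\int_0^t\gamma(r)\,dr .
$$

**Proposition 4.** *Assume only that $0<m_2<\infty$.*

*(a) For each $t$, the field $u(t,\cdot)$ is stationary and ergodic, and $F_R(t)/R\to0$ almost surely and in $L^2$.*

*(b) $R^{-1}E[F_R(t)F_R(s)]\to V(t\wedge s)$. If $g(v)=v$, then $\gamma(r)=2e^{m_2^2r/4}\,P\big(Z\le m_2\sqrt{r/2}\big)$.*

*(c) $F_R$ has a càdlàg modification. For each $T$, the process $R^{-1/2}F_R$ converges in law in $D[0,T]$ to the continuous centred Gaussian process with covariance $V(t\wedge s)$. The convergence holds in the $J_1$ topology and, after a suitable coupling, uniformly.*

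We use the martingale functional central limit theorem [JS, Theorem VIII.3.22] in the following form. Consider càdlàg square-integrable martingales started at $0$, whose predictable brackets converge in probability, at each time, to a continuous deterministic function $V$. Suppose that, for all $\lambda,T>0$, the expected sum of the squares of their jumps of size greater than $\lambda$ on $[0,T]$ tends to $0$. Then they converge in law, in $J_1$, to the Gaussian process in (c).

*Proof.* The Picard iteration commutes with spatial shifts of $N$. These shifts are mixing, because events that depend on the noise over bounded intervals become independent after a large shift. This and the ergodic theorem give (a).

As in [BLW], write $F_R=M_R+D_R$, where

$$
M_R(t)=\int_0^t\!\!\int_{-R}^Rg(u(r,y))\,L(dr,dy)
$$

is a càdlàg martingale. The kernel of $D_R(t)$ is $\varphi_R(t-r,\cdot)-\mathbf 1_{[-R,R]}$, with Fourier transform $(e^{-(t-r)\xi^2/2}-1)\,2\sin(R\xi)/\xi$. Let $0\le s<t\le T$ and $h=t-s$. The isometry and Plancherel's theorem give

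$$
\begin{aligned}
E|D_R(t)-D_R(s)|^2&\le C_T\int_{\mathbb R}\int_0^t\big(e^{-(t-r)\xi^2/2}-e^{-(s-r)_+\xi^2/2}\big)^2\,dr\,\frac{d\xi}{\xi^2}\\
&\le C_T\int_{\mathbb R}\big(1-e^{-h\xi^2/2}\big)^2(\xi^{-2}+h)\,\frac{d\xi}{\xi^2}=C_T'\,h^{3/2}.
\end{aligned}
$$

By Kolmogorov's continuity criterion, $D_R$ has a continuous version with $E\sup_{t\le T}D_R(t)^2$ bounded uniformly in $R$. So it suffices to prove the limits in (b) and (c) for $M_R$.

By stationarity, $E[M_R(t)M_R(s)]=R\,V(t\wedge s)$. If $g(v)=v$, the isometry gives

$$
\gamma(t)=1+m_2\int_0^t\big(4\pi(t-r)\big)^{-1/2}\gamma(r)\,dr .
$$

Iterating gives $\gamma(t)=\sum_{k\ge0}(m_2\sqrt t/2)^k/\Gamma(k/2+1)$. The identity $\sum_{k\ge0}x^k/\Gamma(k/2+1)=2e^{x^2}P(Z\le\sqrt2\,x)$ completes (b).

By the ergodic theorem, the bracket of $R^{-1/2}M_R$ satisfies

$$
\frac{m_2}R\int_{-R}^R\int_0^tg(u(r,y))^2\,dr\,dy\longrightarrow V(t)\quad\text{almost surely}.
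$$

The expected sum of the squares of its jumps of size greater than $\lambda$ is

$$
2\int_0^T\!\!\int E\Big[z^2g(u(r,0))^2\,\mathbf 1\big\{|z\,g(u(r,0))|>\lambda\sqrt R\big\}\Big]\,\nu(dz)\,dr,
$$

which tends to $0$ by dominated convergence. This proves convergence in $J_1$. Since $J_1$ convergence to a continuous path is uniform, Skorokhod's representation theorem gives the last assertion. ∎
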